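\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Evolving Ramp Secret Sharing with Asymptotically Optimal Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An evolving secret sharing scheme serves an unending sequence of parties and never revises a share. In an $(a,k)$-ramp scheme, any $k$ parties can recover the secret and any $a$ parties learn nothing. The share of party $t$ must have about $\log t$ bits, but published constructions for general thresholds exceed this by a factor that grows with $a$. We show that for every $a$, shares of $(1+o(1))\log t$ bits suffice once $k$ exceeds an explicit quasi-polynomial function of $a$. This determines the optimal share size to leading order in that range. We further show that for every $k>a$, shares of $\frac{k-1}{k-a}\log t+O(\log\log t)$ bits suffice. In particular, the coefficient for $(k/2,k)$-ramp schemes is less than $2$, where the best published bound is $O(\log k)$. Recovery and privacy are perfect throughout. The constructions superimpose the sharings for all thresholds in a single string, using staggered layers with position-dependent weights.
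\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ecret} sharing among a population that keeps growing is more expensive than sharing among a fixed one. When the number $N$ of parties is known, Shamir's scheme \cite{Shamir} realizes every threshold with shares of about $\log N$ bits. When parties arrive indefinitely, the scheme of Komargodski, Naor, and Yogev \cite{KNY} for threshold $k$ gives party $t$ about $(k-1)\log t$ bits, while the known lower bound remains about $\log t$. This paper asks whether privacy against many parties must be paid for in the leading term.

We study the question for ramp schemes \cite{BM}, which have a privacy threshold $a$ and a recovery threshold $k>a$. The difficulty is easy to describe. A coalition may consist of $j$ recent arrivals together with some early ones, whose shares are tiny. The recent arrivals must therefore be able to show that there are $j$ of them, for each relevant $j$. Running a separate sharing for each $j$ costs about $\log t$ bits each time.

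We pay this cost only once, by means of two devices. The first is a layered linear encoding. Each party has a vector label, and a coalition recovers as many layers as the dimension that its labels span. The second is a dependency test, of negligible length, which lets a coalition whose labels span few dimensions show that it is nevertheless large.

To state the results, set $K(0)=0$ and
\begin{equation}
K(w)=\min\left\{\binom{w}{\lfloor w/2\rfloor},\; w^{\lceil\log w\rceil}\right\},\qquad w\ge1.
\label{e:K}
\end{equation}
The thresholds and the length of the secret are fixed, and implied constants may depend on them.

\begin{theorem}\label{t:opt}
For every $a\ge1$ and $k>K(a)$, there is an evolving $(a,k)$-ramp scheme in which the share of party $t$ has
\[
\log t+O\bigl((\log t)^{\frac{a+1}{a+2}}(\log\log t)^2\bigr)
\]
bits. No such scheme has a leading coefficient below $1$.
\end{theorem}

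\begin{theorem}\label{t:all}
For all $k>a\ge1$, there is an evolving $(a,k)$-ramp scheme in which the share of party $t$ has
\[
\frac{k-1}{k-a}\,\log t+O(\log\log t)
\]
bits.
\end{theorem}

Thus the optimal share size is settled, to leading order, for every privacy threshold and all sufficiently large recovery thresholds. We do not determine it for $a<k\le K(a)$, a range that includes the exact thresholds $k=a+1\ge5$.

Section~\ref{s:back} reviews earlier work, and Section~\ref{s:model} gives the model and a reduction to finitely many parties. Section~\ref{s:ex} works through a two-layer example. Section~\ref{s:rank} develops the layered encoding and proves Theorem~\ref{t:all}. Section~\ref{s:opt} adds the dependency test and proves Theorem~\ref{t:opt}. Section~\ref{s:impl} gives sample parameters and comments on implementation, and Section~\ref{s:conc} concludes.

\section{Background}\label{s:back}

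Evolving threshold schemes were introduced in \cite{KNY}. For threshold $2$ they are equivalent to prefix codes, and the leading term is $\log t$. For threshold $k$, the leading term obtained there is $(k-1)\log t$. Cheng, Cao, Lin, and Yu \cite{CCLY} later gave an algebraic scheme over a power series ring, with the same leading term and smaller lower-order terms.

One line of work seeks to reduce the coefficient for exact thresholds. D'Arco, De Prisco, and De Santis \cite{DDD} proposed a construction for threshold $3$. Cheng, Cao, and Lin \cite{CCL} found a gap in its privacy proof and gave a perfect scheme with coefficient $1$ for that threshold.

A second line of work allows a gap between the thresholds. Beimel and Othman \cite{BO18,BO20} introduced evolving ramp schemes, chiefly for thresholds that grow with time. For constant thresholds, which is our setting, they constructed a $(k/2,k)$-ramp scheme with shares of $O(\log k\log t)$ bits \cite{BO20}. This is the closest earlier result. Theorem~\ref{t:all} replaces its coefficient by $2-2/k$.

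The lower bound comes from an argument of Kilian and Nisan, which has been extended to ramp schemes; see \cite{CCX,BGK}. We repeat it in Section~\ref{s:model}.

Several of our tools are borrowed. The division into generations, each standing in for several virtual parties, follows \cite{KNY}. With one layer, our encoding is essentially the threshold-$2$ scheme of \cite{CCLY}. With more layers, it rests on the folded Wronskian used by Guruswami and Kopparty \cite{GK} for subspace designs, and its staggered layout resembles diagonal layering for multiantenna channels \cite{Foschini}. The labels in Theorem~\ref{t:all} form a random subspace-evasive set, as in \cite{Gur}. The dependency test uses conditional disclosure of secrets \cite{GIKM}, in the form where a key cancels all but one term of a sum \cite{GKW}, and it uses hashing to tolerate several keys, as in \cite{ABNP}. Our contribution is the combination of these tools into a single share that serves all thresholds at once.

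\section{System Model}\label{s:model}

Parties $1,2,\dots$ arrive in order. On arrival, each receives a share that is never changed. The share of party $t$ lies in a fixed set of size at most $2^{L(t)}$. The scheme is an \emph{evolving $(a,k)$-ramp scheme} if the shares and indices of any $k$ parties determine the secret, and the joint distribution of the shares of any $a$ parties is the same for all secrets. There are at least two possible secrets, and there are no computational assumptions.

Logarithms are base $2$, and $[n]=\{1,\dots,n\}$. The \emph{view} of a coalition is the tuple of its shares. We say that a view \emph{depends only on} certain inputs if its distribution is unchanged when the other inputs are changed. For a nonempty set $A$ of vectors, $\rk A$ is the dimension of the span of their differences, so that $\rk A\le|A|-1$.

\subsection{Lower Bound}

Consider independent sharings of two different secrets. Since $a\ge1$, the two shares of party $t$ have the same distribution, so they coincide with probability at least $2^{-L(t)}$. They cannot coincide for $k$ parties. Taking expectations gives
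\begin{equation}
\sum_{t\ge1}2^{-L(t)}\le k-1.
\end{equation}
Hence $L(t)>\log t$ for infinitely many $t$, which is the last assertion of Theorem~\ref{t:opt}.

\subsection{Reduction to One Generation}

A \emph{graded scheme} for a finite set of parties shares a list $\sigma_1,\dots,\sigma_{a+1}$ of $b$-bit secrets. It assigns a \emph{level} $\tau(A)\in[a+1]$ to each nonempty coalition $A$ of size at most $k$, and has two properties:
\begin{itemize}
\item[(G1)] The view of $A$ determines $\sigma_1,\dots,\sigma_{\tau(A)}$.
\item[(G2)] If $|A|\le a$, the view of $A$ depends only on $\sigma_1,\dots,\sigma_{|A|}$.
\end{itemize}

We use one published result as a black box \cite{KNY}: for fixed $a$ and fixed secret length, there is an evolving $(a,a+1)$-ramp scheme in which the $v$th share has $a\log v+o(\log v)$ bits. We call it the \emph{base scheme} and its participants \emph{virtual parties}.

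Generation $m\ge0$ consists of the $2^m$ parties $t$ with $\lfloor\log t\rfloor=m$. It is assigned the virtual parties $m(a+1)+1,\dots,(m+1)(a+1)$, whose base shares fit in $b=O(\log(m+2))$ bits each. When the generation begins, the dealer draws these base shares. It then distributes them as $\sigma_1,\dots,\sigma_{a+1}$ by a graded scheme, using fresh randomness.

\begin{lemma}\label{l:gen}
Suppose that whenever $k$ parties are divided into their nonempty parts $A_m$ by generation,
\begin{equation}
\sum_m\tau(A_m)\ge a+1.
\label{e:sum}
\end{equation}
Then this construction is an evolving $(a,k)$-ramp scheme.
\end{lemma}

\begin{proof}
By (G1) and \eqref{e:sum}, any $k$ parties obtain $a+1$ base shares and hence the secret. Now take at most $a$ parties. Given the base shares, their views in different generations are independent. By (G2), these views depend only on a fixed set of $\sum_m|A_m|\le a$ base shares, whose distribution is the same for all secrets.
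\end{proof}

It remains to build graded schemes for $2^m$ parties, with $b=O(\log(m+2))$ and share size close to $m$.

\subsection{Linear Schemes}

Our main components have the following form. The dealer's state $\omega$ lies in a finite vector space. A surjective linear map sends $\omega$ to the data $(\pi',\pi'')$ being shared, and $\omega$ is uniform subject to those data. The view $Y(\omega)$ of a coalition is linear in $\omega$. We use two standard facts.
\begin{itemize}
\item[(L1)] If $Y(\omega)=0$ implies $\pi'(\omega)=0$, then the view determines $\pi'$.
\item[(L2)] If every value of $\pi''$ is attained by a state with $Y(\omega)=0$ and $\pi'(\omega)=0$, then the view depends only on $\pi'$.
\end{itemize}
The first follows by subtracting two states with the same view. The second follows because translation by such a state changes $\pi''$ and preserves both the view and $\pi'$.

\section{Motivating Example}\label{s:ex}

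We first pack two secrets into one share that is barely longer than a label. Let $\F$ be a field with $q>n$ elements and a primitive element $\zeta$. Give each party a distinct label $x\in\F^n$, identified with a polynomial $x(X)$ of degree less than $n$. The dealer picks random polynomials $u,c_0,c_1$ and hands out
\begin{equation}
u+c_0\,x(X)+X\,c_1\,x(\zeta X)\pmod{X^{n+2}}.
\label{e:ex}
\end{equation}
The secrets are $c_0(0)$ and $c_1(0)$. The second layer is delayed by one position, and it weights the $p$th coordinate of the label by $\zeta^p$.

Suppose two labels differ by $v$, whose lowest nonzero term has degree $p$. The coefficient of $X^p$ in the difference of the two shares reveals $c_0(0)$. The pair learns nothing about $c_1(0)$. Indeed, for any $c_1$, the choice
\[
c_0=-X\,c_1\,v(\zeta X)/v(X)
\]
is a power series with zero constant term, and it makes the two shares equal.

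Three labels that are not collinear do better. Their differences span two vectors with distinct lowest degrees $p$ and $p'$. These give two linear equations for $c_0$ and $Xc_1$ modulo $X^2$. The system is invertible because $\zeta^p\ne\zeta^{p'}$, so both secrets are revealed.

Three collinear labels, however, reveal no more than a pair. Thus \eqref{e:ex} measures the rank of a coalition rather than its size. We can respond either by choosing labels for which rank and size are comparable, or by detecting dependencies directly. The next two sections take these routes in turn.

\section{Sharing by Rank}\label{s:rank}

From now on $\F$ has $q=2^e$ elements and $\zeta$ is primitive.

\subsection{Layered Encoding}

Fix $n\le q-1$ and a delay $W\ge1$, and let $\mathcal R=\F[X]/(X^{n+aW})$. For $c_0,\dots,c_{a-1}\in\mathcal R$, define the $\F$-linear map $f:\F^n\to\mathcal R$ by
\begin{equation}
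f(x)=\sum_{j=0}^{a-1}X^{jW}c_j(X)\,x(\zeta^jX).
\label{e:f}
\end{equation}
Its \emph{payloads} are the elements $\pi_{j+1}=c_j\bmod X^W$ of $\F^W$.

\begin{lemma}\label{l:rank}
Let $U\subseteq\F^n$ be a subspace, and let $d=\min\{\dim U,a\}$.
\begin{enumerate}
\item If $f(U)=0$, then $\pi_1=\dots=\pi_d=0$.
\item For any values of $\pi_{d+1},\dots,\pi_a$, there is a map $f$ with these payloads, with $\pi_1=\dots=\pi_d=0$, and with $f(U)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim U\ge a$, the second claim is met by $f=0$, and the first follows from the same claim for an $a$-dimensional subspace. So assume $\dim U=d$. The case $d=0$ is trivial.

Choose a basis $v_1,\dots,v_d$ of $U$ whose lowest-degree terms are $X^{p_1},\dots,X^{p_d}$, with distinct $p_i<n$. Regard the $c_j$ as power series, and put
\[
C_j=X^{jW}c_j,\qquad M_{ij}=X^{-p_i}v_i(\zeta^jX).
\]
Then $f(v_i)=X^{p_i}\sum_jM_{ij}C_j$. The matrix $M=(M_{ij})$, with $1\le i\le d$ and $0\le j<d$, reduces modulo $X$ to the Vandermonde matrix $(\zeta^{p_ij})$. The elements $\zeta^{p_i}$ are distinct, so $M$ is invertible over $\F[[X]]$.

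For the first claim, $f(v_i)=0$ in $\mathcal R$ implies that $X^{dW}$ divides $\sum_jM_{ij}C_j$. The terms with $j\ge d$ are divisible by $X^{dW}$ in any case. Inverting $M$ shows that $X^{dW}$ divides $C_j$ for each $j<d$. Hence $X^W$ divides $c_j$.

For the second claim, set $c_j=\pi_{j+1}$ for $j\ge d$, and solve
\[
\sum_{j<d}M_{ij}C_j=-\sum_{j\ge d}M_{ij}C_j,\qquad 1\le i\le d.
\]
The right sides are divisible by $X^{dW}$, and therefore so are $C_0,\dots,C_{d-1}$. Thus for $j<d$, the series $c_j=X^{-jW}C_j$ is divisible by $X^W$. Reducing these series to $\mathcal R$ gives the required map.
\end{proof}

This yields a graded scheme for any set of labels in $\F^n$. Take $W=\lceil b/e\rceil$ and $\pi_j=\sigma_{j+1}$. Choose the $c_j$ uniformly subject to these payloads, and choose $u\in\mathcal R$ uniformly. The party with label $x$ receives $\sigma_1$ and $u+f(x)$.

The shares $u+f(x)$ of a coalition $A$ all vanish exactly when one of them vanishes and $f$ annihilates the span of the differences of $A$. Lemma~\ref{l:rank}, together with (L1) and (L2), therefore gives (G1) and (G2) with
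\begin{equation}
\tau(A)=1+\min\{\rk A,a\}.
\label{e:tau}
\end{equation}
The share size is $ne+O(b+e)$ bits.

\subsection{Choice of Labels}

Let $\rho=(k-1)/(k-a)\ge1$. Define the \emph{deficiency} of $A$ by $\delta(A)=|A|-1-\rk A$. The following lemma is proved in Appendix~\ref{a:labels}.

\begin{lemma}\label{l:labels}
If $q^{n-k}\ge(20\cdot2^m)^{\rho}$, there are $2^m$ distinct points of $\F^n$ such that every subset $A$ with $2\le|A|\le k$ has $\delta(A)<(|A|-1)/\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:all}]
For generation $m$, let $q$ be the least power of $2$ with $q\ge\rho(m+5)+k+2$, and let $n=k+\lceil\rho(m+5)/e\rceil$. Then $n\le q-1$, and Lemma~\ref{l:labels} supplies the labels. The share size is $\rho m+O(\log m)$.

It remains to check \eqref{e:sum}. This is immediate if some part has level $a+1$, or if all parts are singletons. Otherwise, \eqref{e:tau} gives $\tau(A_m)=|A_m|-\delta(A_m)$ for every part, and
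\[
\sum_m\delta(A_m)<\frac1\rho\sum_m(|A_m|-1)\le\frac{k-1}{\rho}=k-a.
\]
The levels therefore sum to more than $a$, and Lemma~\ref{l:gen} applies.
\end{proof}

\section{Asymptotically Optimal Schemes}\label{s:opt}

The factor $\rho$ above is the cost of using only a sparse set of labels. We now use labels of essentially full rate, and add short tests that detect large coalitions of low rank.

For generation $m$, let
\begin{equation}
G=\lceil(m+1)^{1/(a+2)}\rceil.
\label{e:G}
\end{equation}
Let $q=2^e$ be the least power of $2$ exceeding $m+aG+a^2+1$, and let $n=\max\{1,\lceil m/(eG)\rceil\}$. Then $n\le q-1$ and $m\le Gne\le m+Ge$. The labels are any $2^m$ distinct points of $\F^{Gn}$. We write a label as $x=(x_1,\dots,x_G)$, with blocks $x_g\in\F^n$.

Each secret $\sigma_j$ consists of $O(1)$ elements of $\F$. We describe the tests for one element. They are repeated independently for the others.

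\subsection{Tokens}

Let $U$ be the span of the differences of a coalition $A$, and put
\[
U_g=\{v_g: v\in U,\ v_1=\dots=v_{g-1}=0\}.
\]
Write $d_g=\dim U_g$, so that $\sum_gd_g=\rk A$. A \emph{token} is a pair $(g,i)\in[G]\times[a]$, and $A$ \emph{holds} it if $i\le d_g$. Each token has a payload $\pi_{g,i}\in\F^W$, whose length $W$ is specified below.

For each $g$, the dealer independently chooses three objects, all uniformly: a map $f_g$ of the form \eqref{e:f} with payloads $\pi_{g,1},\dots,\pi_{g,a}$, an element $u_g\in\mathcal R$, and an $\F$-linear map $T_g:\F^{(g-1)n}\to\mathcal R$. The party with label $x$ receives
\begin{equation}
y_g(x)=u_g+f_g(x_g)+T_g(x_1,\dots,x_{g-1}),\quad g\in[G].
\label{e:y}
\end{equation}

\begin{lemma}\label{l:tokens}
The shares \eqref{e:y} of a coalition determine the payloads of the tokens it holds, and depend only on those payloads.
\end{lemma}

\begin{proof}
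If all these shares vanish, the linear part of $y_g$ vanishes on $U$. Restricting to vectors whose first $g-1$ blocks are zero gives $f_g(U_g)=0$. Lemma~\ref{l:rank} and (L1) now give recovery.

For privacy, prescribe the payloads that are not held and set the others to zero. By Lemma~\ref{l:rank}, we may choose each $f_g$ with these payloads and with $f_g(U_g)=0$. The linear map $v\mapsto f_g(v_g)$ on $U$ then vanishes whenever $v_1=\dots=v_{g-1}=0$. It is therefore a linear function of $(v_1,\dots,v_{g-1})$, and $T_g$ can be chosen to cancel it. Finally, choose $u_g$ to make $y_g$ vanish at one point of $A$. All the shares then vanish, and (L2) applies.
\end{proof}

The tests below place data in the payloads, and some also hand data directly to the parties. Different tests use independent randomness. By Lemma~\ref{l:tokens}, we may analyze each test as though a coalition saw just its direct data and the payloads it holds.

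The simplest is the \emph{rank test} with parameter $R\in[a]$. It distributes a field element among the $aG$ tokens by Shamir's scheme with threshold $R$, which is possible because $q>aG$. A coalition holds $\sum_g\min\{d_g,a\}$ tokens, and this is at least $R$ exactly when $\rk A\ge R$. It recovers the element in that case and learns nothing about it otherwise.

\subsection{The Dependency Test}

Let $\mathcal F$ be a linear space of functions from $\F^{Gn}$ to $\F$. Call $A$ \emph{$\mathcal F$-independent} if every function $A\to\F$ is the restriction of a member of $\mathcal F$. Otherwise call it \emph{$\mathcal F$-dependent}. In the dependent case there is a nonzero $\lambda\in\F^A$ with
\begin{equation}
\sum_{x\in A}\lambda_x\phi(x)=0\quad\text{for all }\phi\in\mathcal F.
\label{e:dep}
\end{equation}

A random member of $\mathcal F$ hides everything from an independent coalition, whereas a dependent coalition can cancel it. We need a short signal that survives this cancellation. A suitable signal is a function of the few blocks in which the coalition holds tokens. Since the dealer does not know these blocks, it adds the signals for many choices together, and uses the payloads to remove the unwanted ones.

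\begin{lemma}\label{l:test}
Let $J=\lceil a\log(G+1)\rceil$. For any $\mathcal F$, an element $s\in\F$ can be shared using $O(JG^a)$ field elements per token and $O(Jn)$ field elements of direct data per party, so that the following hold.
\begin{enumerate}
\item An $\mathcal F$-dependent coalition $A$ with $|A|\le k$ and $1\le\rk A\le a$ recovers $s$.
\item An $\mathcal F$-independent coalition $A$ with $|A|\le a$ learns nothing about $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the family of nonempty subsets of $[G]$ of size at most $a$. For $S\in\mathcal S$, let $\xi_S(x)$ be the image of $(x_g)_{g\in S}$ under a fixed injection into the field $E$ with $q^{an}$ elements. Put
\[
Q_S(x)=\bigl(1,\xi_S(x),\dots,\xi_S(x)^{k-1}\bigr)\in E^k\cong\F^{kan}.
\]

Fix colorings $\chi_1,\dots,\chi_J:[G]\to[a^2]$ such that every $S\in\mathcal S$ is colored injectively by at least one of them. They exist because a random coloring fails on a given $S$ with probability less than $1/2$, and $|\mathcal S|\le(G+1)^a\le2^J$.

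\emph{Encoding.} Split $s$ into uniform additive shares $s_1,\dots,s_J$. Perform the following steps independently for each $\nu\in[J]$, writing $\chi=\chi_\nu$.

For each $S\in\mathcal S$, independently split $s_\nu$ into $|S|+1$ uniform additive shares,
\begin{equation}
s_\nu=\kappa_S+\sum_{g\in S}\eta_{S,g}.
\label{e:split}
\end{equation}
The payload of token $(g,1)$ receives $\eta_{S,g}$ for every $S$ containing $g$. It also receives $\kappa_S$ for every $S$ with $g\notin S$ and $\chi(g)\in\chi(S)$.

Partition $\mathcal S$ into classes according to the pair $(|S|,\chi(S))$. There are at most $a2^{a^2}$ classes. For each class $\mathcal C$, the party with label $x$ receives
\begin{equation}
z_{\mathcal C}(x)=\phi_{\mathcal C}(x)+\sum_{S\in\mathcal C}\kappa_SQ_S(x).
\label{e:z}
\end{equation}
Here the $kan$ coordinates of $\phi_{\mathcal C}$ are independent uniform members of $\mathcal F$. The sizes are as claimed.

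In what follows, let $P=\{g:d_g>0\}$. The coalition holds $(g,1)$ exactly when $g\in P$, and $|P|\le\rk A$.

\emph{Recovery.} Here $P\in\mathcal S$. Fix $\nu$, let $\mathcal C$ be the class of $P$, and take $\lambda$ as in \eqref{e:dep}. The coalition computes
\[
\sum_{x\in A}\lambda_xz_{\mathcal C}(x)=\sum_{S\in\mathcal C}\kappa_S\sum_{x\in A}\lambda_xQ_S(x).
\]
If $S\in\mathcal C$ and $S\ne P$, then $|S|=|P|$, so there is some $g\in P\setminus S$. Since $\chi(g)\in\chi(P)=\chi(S)$, the token $(g,1)$ supplies $\kappa_S$. Removing these terms leaves $\kappa_P\sum_x\lambda_xQ_P(x)$.

The first block in which two labels of $A$ differ belongs to $P$. Hence $\xi_P$ is injective on $A$. Since $|A|\le k$, the vectors $Q_P(x)$, $x\in A$, are linearly independent by Vandermonde's determinant. Thus $\sum_x\lambda_xQ_P(x)\ne0$, and the coalition finds $\kappa_P$. It also has every $\eta_{P,g}$, so \eqref{e:split} gives $s_\nu$. Doing this for every $\nu$ gives $s$.

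\emph{Privacy.} Since $A$ is $\mathcal F$-independent, its values \eqref{e:z} are uniform and independent of all the $\kappa_S$ and $\eta_{S,g}$. Only the payloads matter.

Since $|P|<a$, some $\chi=\chi_\nu$ is injective on $P$. Consider any $S\in\mathcal S$ for this $\nu$. If $S\not\subseteq P$, the coalition lacks $\eta_{S,g}$ for $g\in S\setminus P$. If $S\subseteq P$, it lacks $\kappa_S$, because no $g\in P\setminus S$ has its color in $\chi(S)$. One share is therefore missing from each of the independent splittings \eqref{e:split}. The coalition learns nothing about $s_\nu$, and hence nothing about $s$.
\end{proof}

\subsection{Encoding the Secrets}

We apply the test to two kinds of function space. Let $\mathcal P_D$ consist of the polynomial functions of total degree at most $D$. Let $\mathcal L_r$ be the span of the products
\[
\prod_{i=0}^{r-1}\ell_i(x)^{2^i},
\]
where the $\ell_i$ are arbitrary affine functions. In particular, $\mathcal L_0$ consists of the constants. The facts we need are proved in Appendix~\ref{a:spaces}.

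\begin{lemma}\label{l:spaces}
Let $A$ have rank $R$, and let $D\ge1$ and $r\ge0$.
\begin{enumerate}
\item $A$ is $\mathcal P_D$-independent if $|A|\le R+D$, and $\mathcal P_D$-dependent if $|A|>\binom{R+D}{R}$.
\item $A$ is $\mathcal L_r$-independent if $|A|\le\min\{a,2^r\}$, and $\mathcal L_r$-dependent if $|A|>(R+1)^r$.
\end{enumerate}
\end{lemma}

Every party receives $\sigma_1$. For each $w\in[a]$, the dealer shares $\sigma_{w+1}$ independently in each of the following ways.
\begin{itemize}
\item[(E1)] It uses the rank test with parameter $w$.
\item[(E2)] For each $R\in[w-1]$, it splits $\sigma_{w+1}$ afresh into two uniform additive shares. The first is shared by the rank test with parameter $R$, and the second by the dependency test for $\mathcal P_{w-R}$.
\item[(E3)] It uses the dependency test for $\mathcal L_r$, with $r=\lceil\log w\rceil$.
\end{itemize}
There are $O(1)$ tests in all, so payloads of length $W=O(JG^a)$ suffice.

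\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
We first verify (G2). Let $|A|\le w\le a$. Then $\rk A<w$, so (E1) reveals nothing about $\sigma_{w+1}$. In (E2), the first share is hidden if $\rk A<R$. If instead $\rk A\ge R$, then
\[
|A|\le w\le\rk A+(w-R),
\]
so $A$ is $\mathcal P_{w-R}$-independent and the second share is hidden. In (E3), $A$ is $\mathcal L_r$-independent because $w\le2^r$. The sharings use independent randomness, so the view of $A$ depends only on $\sigma_1,\dots,\sigma_{|A|}$.

Next suppose that $K(w)<|A|\le k$, and let $R=\rk A\ge1$. We claim that $A$ recovers $\sigma_{w+1}$. If $R\ge w$, it does so from (E1). Otherwise $1\le R\le w-1$, and by \eqref{e:K} one of two cases holds.
\begin{itemize}
\item If $|A|>\binom{w}{\lfloor w/2\rfloor}$, then $|A|>\binom wR$. Hence $A$ is $\mathcal P_{w-R}$-dependent, and it recovers both shares in (E2).
\item If $|A|>w^r$, then $|A|>(R+1)^r$. Hence $A$ is $\mathcal L_r$-dependent, and (E3) applies.
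\end{itemize}

The ratio $K(w)/w$ is nondecreasing for $w\ge1$. For $w^{\lceil\log w\rceil}$ this is clear. For the central binomial coefficient, passing from $w$ to $w+1$ multiplies it by $2$ when $w$ is odd and by $(w+1)/(w/2+1)$ when $w$ is even. Both factors are at least $(w+1)/w$.

In particular $K$ is nondecreasing, so (G1) holds with
\[
\tau(A)=\max\{j\in[a+1]:|A|>K(j-1)\}.
\]
If \eqref{e:sum} failed, every part would have $\tau(A_m)\le a$ and hence $|A_m|\le K(\tau(A_m))$. We would then have
\[
k=\sum_m|A_m|\le\frac{K(a)}{a}\sum_m\tau(A_m)\le K(a),
\]
contrary to hypothesis. Lemma~\ref{l:gen} therefore applies.

Finally we count bits. The strings \eqref{e:y} occupy
\[
G(n+aW)e=m+O(G^{a+1}Je)
\]
bits, and the direct data and $\sigma_1$ occupy $O(Jne)=O(Jm/G+Je)$ bits. Both $J$ and $e$ are $O(\log m)$. By \eqref{e:G}, the total is
\[
m+O\bigl(m^{\frac{a+1}{a+2}}\log^2m\bigr).
\]
Substituting $m=\lfloor\log t\rfloor$ completes the proof.
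\end{proof}

\section{Numerical Examples and Implementation Issues}\label{s:impl}

Table~\ref{t:num} compares our coefficients of $\log t$ with the coefficient $a$ obtained by using the threshold scheme of \cite{KNY} or \cite{CCLY} as a ramp scheme. For $a\le3$ we have $K(a)=a$, so Theorem~\ref{t:opt} needs no gap. Its next cases are $(a,k)=(4,7)$, $(5,11)$, and $(6,21)$. For large $a$, Theorem~\ref{t:all} comes within a factor $1+\epsilon$ of the lower bound as soon as $k\ge(1+1/\epsilon)a$.

\begin{table}[h]
\caption{Coefficient of $\log t$ in the share size}\label{t:num}
\centering
\begin{tabular}{c|ccc}
$(a,k)$ & Threshold scheme & This paper & Theorem\\ \hline
$(4,7)$ & 4 & 1 & \ref{t:opt}\\
$(5,11)$ & 5 & 1 & \ref{t:opt}\\
$(8,16)$ & 8 & 1.875 & \ref{t:all}\\
$(50,100)$ & 50 & 1.98 & \ref{t:all}\\
$(100,1100)$ & 100 & 1.099 & \ref{t:all}
\end{tabular}
\end{table}

The two constructions have different drawbacks. The scheme of Section~\ref{s:rank} has a small lower-order term, but its label set is shown to exist by a random argument, and we do not give an efficient way to generate it.

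In Section~\ref{s:opt}, the label of a party can simply be the binary expansion of its position within its generation. For fixed $a$ and $k$, encoding and recovery within a generation are then linear algebra in dimension polynomial in $\log t$. However, the lower-order term decays slowly relative to $\log t$, and its constant grows rapidly with $a$. Theorem~\ref{t:opt} is best regarded as an asymptotic statement.

\section{Concluding Remarks}\label{s:conc}

We have shown that any fixed amount of privacy can be provided to an unbounded population with no increase in the leading term of the share size, provided the recovery threshold is large enough. Two questions remain.

First, how small can the gap be? The dependency test distinguishes coalitions that have some dependency from those that have none, but it does not count dependencies. A test that counted them, at negligible cost, would give the optimal share size for every exact threshold. An intermediate goal is to replace $K(a)$ by a polynomial.

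Second, the lower bound uses only the privacy of single parties. We know of no argument that gives a coefficient larger than $1$ for any pair $(a,k)$.

\appendices

\section{Existence of the Label Set}\label{a:labels}

We prove Lemma~\ref{l:labels}. Let $N=2^m$, and draw $2N$ points independently and uniformly from $\F^n$.

Fix $j$ of the indices, where $2\le j\le k$, and reveal the corresponding points in order. Their deficiency, with repeated points counted separately, is the number that lie in the affine hull of their predecessors. Whatever has been revealed so far, the next point does so with probability at most
\[
q^{k-n}\le(20N)^{-\rho}.
\]
Call the index set \emph{bad} if its deficiency is at least $(j-1)/\rho$. A union bound over the positions at which these events occur shows that it is bad with probability at most $2^j(20N)^{1-j}$. The expected number of bad sets is therefore at most
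\[
\sum_{j\ge2}(2N)^j2^j(20N)^{1-j}=4N\sum_{j\ge2}5^{1-j}=N.
\]

Choose an outcome with at most $N$ bad sets, delete one index from each, and keep $N$ of the remaining indices. No bad set survives. Since $\rho\ge1$, two equal points would form a bad set, so the surviving points are distinct.

\section{Two Spaces of Masks}\label{a:spaces}

We prove Lemma~\ref{l:spaces}. Parametrize the affine hull of $A$ by $\theta\in\F^R$.

\emph{Polynomials.} Let $h(D)$ be the dimension of the space of restrictions of $\mathcal P_D$ to $A$, so that $h(1)=R+1$. If $h(D+1)=h(D)$, this space contains the constants and is closed under multiplication by each coordinate. It then contains the restriction of every polynomial, and so equals $\F^A$. Hence $h$ increases strictly until it reaches $|A|$, and
\[
h(D)\ge\min\{|A|,R+D\}.
\]
On the other hand, each restriction is a polynomial of degree at most $D$ in $\theta$. Thus $h(D)\le\binom{R+D}{R}$.

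\emph{Products of Frobenius powers.} Suppose that $|A|\le\min\{a,2^r\}$. A random linear function takes equal values at two given distinct points with probability $1/q$. Since $q>a^2$, some linear function $\ell$ is injective on $A$. For $0\le j<2^r$, the binary expansion of $j$ shows that $\ell^j\in\mathcal L_r$: take each $\ell_i$ to be $\ell$ or $1$. By interpolation, these powers span $\F^A$.

For the other direction, recall that $\F$ has characteristic $2$. If $\ell$ is affine, then on the affine hull of $A$ the function $\ell^{2^i}$ lies in the span of
\[
1,\ \theta_1^{2^i},\ \dots,\ \theta_R^{2^i}.
\]
The restrictions of $\mathcal L_r$ are therefore spanned by at most $(R+1)^r$ products.

\end{document}
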